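# Rational blowdowns on the Noether line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Most families of stable surfaces with T-singularities and $K^2=2p_g-4$ have no smoothing, but every such surface has a rational blowdown. We prove that for $p_g=3$ this 4-manifold is always diffeomorphic to the octic double plane, answering a question of Evans, Simonetti and Urzúa. For every $p_g\ge 6$ we prove that the rational blowdown of a small surface on the Noether line is diffeomorphic to a Horikawa surface if and only if it is simply connected. This answers a question of Monreal, Negrete and Urzúa in that range.

## 1 Introduction

**1.1.** Minimal surfaces of general type with $K^2=2p_g-4$ are called *Horikawa surfaces* [Ho]. The first example is the octic double plane, with $p_g=3$. Evans, Simonetti and Urzúa [ESU] classified its normal KSBA limits, and Akaike, Enokizono, Hattori and Koto [AEHK] treated all $p_g$. Monreal, Negrete and Urzúa [MNU] classified all stable surfaces on the Noether line with only T-singularities. Most of their families are not limits of smooth surfaces.

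**1.2.** A surface $W$ with T-singularities can always be smoothed topologically: replace a neighbourhood of each singular point by its $\mathbb Q$-Gorenstein Milnor fibre. We call the resulting closed 4-manifold the *rational blowdown* $W^\flat$.

Evans, Simonetti and Urzúa ask whether $W^\flat$ is diffeomorphic to the octic double plane when $K^2=2$ and $p_g=3$, and raise the same problem for other Chern numbers [ESU, §1]. Question 1 of [MNU] asks whether the rational blowdowns of small surfaces on the Noether line are diffeomorphic. Here $W$ is *small* if its minimal resolution is a blow-up of a properly elliptic surface, in which the curves over the non-Du Val points map to one section and to components of fibres.

**1.3.** For $g\ge3$, let $H_g$ be the Horikawa surface with $p_g=g$ which is a double cover of $\mathbb F_0$ or $\mathbb F_1$, branched over a smooth curve meeting each fibre six times. The surface $H_3$ is diffeomorphic to the octic double plane. All diffeomorphisms below preserve orientation.

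**1.4. Theorem.** *Let $W$ be a complex projective surface with only T-singularities, with $K_W$ ample and $p_g(W)=g$.*

1. *If $K_W^2=2$ and $g=3$, then $W^\flat$ is diffeomorphic to the smooth octic double plane.*
2. *If $W$ is small, $K_W^2=2g-4$ and $g\ge6$, then $W^\flat$ is diffeomorphic to $H_g$ if and only if it is simply connected.*
3. *If $K_W^2<2g-4$, $g\ge12$ and $W^\flat$ is simply connected, then the diffeomorphism type of $W^\flat$ depends only on $K_W^2$ and $g$.*

**1.5. Remark.** The manifolds in part 3 are the symplectic manifolds with one basic class constructed by Fintushel, Park and Stern [FPS, §4]. We also prove that the members of that family on the Noether line are diffeomorphic to Horikawa surfaces, for every $g\geq 3$ (Theorem 3.3).

**1.6. Remark.** We do not settle part 2 for $g=4,5$; see 9.2. We do not compare symplectic forms. Rational blowdowns which are not simply connected do occur; see 9.1.

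**1.7. Remark.** Fintushel and Stern [FS] obtained $H_g$ by blowing down two chains in an elliptic surface. The description of such blowdowns as sums of rational surfaces along a curve of genus $g$ comes from [FPS], and is our starting point. Akhmedov and Katzarkov [AK] recently proved that the two deformation types of smooth Horikawa surfaces with $16\mid K^2$ are diffeomorphic, and with Auroux [AAK] that they are symplectomorphic. They show that a certain change of gluing does not affect a genus two fibre sum. Our Lemma 4.2 is in the same spirit, but we do not use their results.

**1.8. Overview.** Section 2 collects background, and Section 3 splits the theorem into two statements about a model manifold $Z(g,N)$. Section 4 shows that sums with a trigonal rational surface do not depend on the gluing. Section 5 finds many blowdowns which give $Z(g,N)$, and Section 6 shows that $H_g$ is one of them. Section 7 writes the resolution of a small surface as a sum. Section 8 smooths one summand algebraically and identifies the result. Section 9 gives examples.

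## 2 Background

### Chains and rational blowdowns

**2.1. T-chains.** We write $[b_1,\dots,b_r]$ for a chain of spheres with squares $-b_i$, and $2^k$ for $k$ consecutive twos. A *T-chain* resolves $\frac1{dp^2}(1,dpa-1)$ with $p\ge2$. It is a *Wahl chain* if $d=1$. Put $\Lambda_p=[p+2,2^{p-2}]$.

The *coefficient* of a curve in a chain is minus its discrepancy, and $\alpha$ denotes one minus the coefficient. In $\Lambda_p$ the coefficients are $\frac{p-1}p,\dots,\frac1p$. We use the following standard facts; see [KSB, §3] and [MNU, §2].

- (a) The coefficients of the two ends of a T-chain add up to $1$. All coefficients increase strictly if we lengthen the chain or raise an entry. So raising an entry of a T-chain never gives a T-chain.
- (b) A Wahl chain other than $[4]$ has a $2$ at exactly one end. If it begins with $s\geq1$ twos, its last entry is at least $s+2$.
- (c) Let $u,u'$ be the primitive generators of the cone of a Wahl singularity of index $p$. Then $u'-u=pw$ with $w$ primitive. There is a primitive integral linear form $\ell$ with $\ell(u)=\ell(u')=p$, and $\alpha=\ell/p$ on the rays of the resolution. This also holds for the empty chain, with $p=1$.

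Blowing down a Wahl chain replaces its neighbourhood by a rational homology ball, and raises $K^2$ by the length of the chain. The fundamental group $\mathbb Z/p^2$ of the boundary surjects onto the fundamental group $\mathbb Z/p$ of the ball.

If two surfaces $Y$ and $B$ meet once positively, $Y\#B$ denotes the result of smoothing the crossing. When $B$ is a $(-2)$-sphere, a Dehn twist supported near $B$ takes $Y$ to $Y\#B$.

**2.2. Lemma.** *Let $B$ be a sphere of square $-(p+1)$, $p\ge2$, meeting a surface $Y$ once positively. Blow up $B\cap Y$, and then blow up $p-2$ more times at the point where $Y$ meets the newest exceptional curve. Then $B$ and all but the last exceptional curve form $\Lambda_p$. Blowing down this chain gives back the original manifold, by a diffeomorphism which is the identity away from $B$ and takes the proper transform of $Y$ to $Y\#B$.*

*Proof.* We may take $B$ to be the zero section of $U=\mathcal O(-p-1)$ and $Y$ a fibre. Contract $\Lambda_p$ and take a $\mathbb Q$-Gorenstein smoothing in which $Y$ deforms to $Y_t$. The last exceptional curve is a flipping curve, and the flipped family has central fibre $U$ [HTU; U, §2]. In this family $Y_t$ tends to $Y+mB$ for some $m$. The blow-ups raised the canonical degree of $Y$ by $p-1=K\cdot B$, so $m=1$. ∎

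**2.3. Smoothing ruled surfaces.** Let $V$ be a smooth surface ruled over $\mathbb P^1$ with fibre $f$, and let $D$ be a simple normal crossing divisor with $D\cdot f\le3$. On a general fibre, $\Omega^1(\log D)\otimes K_V$ is an extension of negative line bundles. Hence $H^2(T_V(-\log D))=0$.

Contract some Wahl chains in $D$, each of which meets the rest of $D$ either nowhere or once at each end. The vanishing implies that the resulting pair has no local-to-global obstructions [LP, Theorem 2; HP, §3; U, §4]. So we can smooth the Wahl points, or chosen nodes of $D$, while keeping the other curves.

Two curves of $D$ through a Wahl point are given by $z=0$ in $(xy=z^p+t)/\mu_p$, and they merge in the smoothing. By 2.1(a), a string of rational curves $B_0,\dots,B_k$ joined by $k$ Wahl chains becomes a smooth rational curve $B$ with
$$K\cdot B=k+\sum K_V\cdot B_i. \tag{2.1}$$

### Sums of rational surfaces

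**2.4. Pairs and sums.** A *pair* $(V,C)$ is a smooth rational surface with a smooth curve of genus $g\ge3$. Put $L=K_V+C$, so $h^0(L)=g$. Let $M\to C$ be the circle bundle bounding a tubular neighbourhood of $C$.

If $C^2+C'^2=0$, a *sum* $V\#V'$ is obtained by gluing the complements of the two neighbourhoods. The gluing is a bundle isomorphism which preserves the orientation of the base and reverses that of the fibre [G]. The sum has $K^2=L^2+L'^2$. The general fibre of a semistable degeneration to $V\cup V'$ is a sum.

The points where a transverse curve meets $C$ are its *ends*. If the gluing matches up ends, then curves join to form closed surfaces, and their squares add. Two operations change neither the sum nor these surfaces.

- We may deform either pair together with its curves, dragging the gluing along.
- We may *transfer* a blow-up at a point of $C$ to the other summand. Locally this passes between the two small resolutions of $uv=ty$. A curve joined to the old exceptional curve is replaced by its proper transform. A curve crossing the old exceptional curve acquires an end, which is joined to the new one.

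**2.5. Conic and trigonal pairs.** Suppose $V$ is ruled and $C\cdot f\in\{2,3\}$. A reducible fibre has either two $(-1)$-curves or a multiple one, so it contains a $(-1)$-curve meeting $C$ at most once. Hence $V$ is a blow-up of a Hirzebruch surface on which $C$ is still smooth. On that surface:

- if $C\cdot f=2$, then $L=(g-1)f$ and $C^2=4g+4$;
- if $C\cdot f=3$, then $L^2=g-2$ and $C^2=3g+6$.

A blow-up on $C$ preserves $L^2$, and any other blow-up lowers it by one. If all the blow-ups are on $C$, we call the pair *conic* or *trigonal* respectively. A sum of one pair of each kind involves $7g+10$ blow-ups on $C$. Such a blow-up is *spare* if its exceptional curve avoids all the curves under consideration. A spare blow-up can be moved freely along $C$.

**2.6. Thimbles.** Let $C$ be a small smoothing of a nodal curve $C_0$, in a pencil whose base points avoid the nodes. Near a node, $C$ is $\xi\eta=\varepsilon$. Away from the nodes, $C_0$ is the graph of a section of the normal bundle of $C$. Once the base points on a component are blown up, this section has no zeros there, and we may regard it as a section of $M$.

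A small disc around a node, in one branch of $C_0$, is then a disc in the complement of $C$ with boundary in $M$. We call it a *thimble*; it is isotopic to the Lefschetz thimble. So the component is a section of $M$ over a subsurface of $C$, capped by thimbles. Smoothing a node to $\xi\eta=\varepsilon'$, with $|\varepsilon'|\ll|\varepsilon|$, continues the section across the vanishing annulus.

Suppose that thimbles on opposite sides of a sum have the same boundary. A neighbourhood of their union is a Lefschetz fibration over a disc with annulus fibre and two critical points. We can take its middle fibre to be the given section of $M$. The half twist of the base lifts to a compactly supported diffeomorphism which preserves this fibre and exchanges the thimbles. We call this *switching* the thimbles.

## 3 Strategy

**3.1.** Replace $W$ by its M-resolution [BC]. This preserves $W^\flat$, $K^2$, $p_g$ and smallness. Now $W$ has only Wahl singularities, and $K_W$ is nef and big. We use the following results of [MNU, Theorems 1.4 and 1.6(1), Remark 1.7], for singular $W$.

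- If $K_W^2<2g-4$, then $W$ is small.
- If $K_W^2=2g-4$, then $W$ is small or is a *Lee–Park example*. The latter means that $W$ is obtained from a minimal elliptic surface by contracting two copies of $\Lambda_{g-1}$ which begin with sections.
- If $W$ is small, then $K_W^2=g-2+N$. Here $N$ is the number of *complete* fibres: those fibres of the minimal elliptic surface all of whose components are contracted in $W$.

**3.2. Definition.** Let $0\le N\le g-2$. Take a trigonal pair $S$ with $2N$ fibres transverse to $C$, each blown up at two of its three points on $C$. Take a conic pair $R$ with $N$ smooth transverse fibres. Form a sum $S\#R$ in which each of these $N$ fibres is joined to two of the $2N$. This gives $N$ disjoint $(-4)$-spheres. Let $Z(g,N)$ be their rational blowdown.

Up to transfers, this is the construction of [FPS, §4]. Corollary 4.3 shows that it is independent of all choices.

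**3.3. Theorem.** *For every $g\ge3$, the manifold $Z(g,g-2)$ is diffeomorphic to $H_g$.*

**3.4. Theorem.** *Let $W$ be small. Assume that either $N=g-2$ and $g\ne4,5$, or $N<g-2$ and $g\ge12$. Then either $W^\flat$ is diffeomorphic to $Z(g,N)$, or $N\ge2$ and $W^\flat$ has a connected double cover.*

**3.5.** Horikawa surfaces are simply connected, and $N=1$ when $g=3$. So these two theorems imply Theorem 1.4, except for Lee–Park examples with $g=3$. In that case the sum of the two sections defines a degree two map to $\mathbb F_4$, whose branch curve misses the negative section. The canonical model of $W$ is therefore a double cover of $\mathbb P(1,1,4)$ branched in degree $16$, and it smooths to an octic double plane [ESU, §10].

## 4 Monodromy of trigonal pairs

**4.1. Definition.** Let $S$ be a trigonal pair whose blown-up points are distinct. A *marking* of $S$ consists of:

- finitely many curves, each an exceptional curve or the proper transform of a transverse fibre, with at most two ends in any one fibre;
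- at most one thimble, coming from an irreducible curve with one node and disjoint from the marked curves.

Two marked pairs have the same *type* if they have the same genus, the same numbers of blow-ups and thimbles, and the same configuration of marked curves and blow-ups on them.

**4.2. Lemma.** *Let $S,S'$ be marked pairs of the same type with a spare blow-up. Let $M\to M'$ be an isomorphism of oriented circle bundles, covering an orientation-preserving diffeomorphism which matches corresponding ends. If there are thimbles, assume that it is the standard identification near their boundaries. Then it extends to a diffeomorphism of the complements which matches the marked curves and thimbles.*

*Proof.* Let $\widetilde C$ be $C$ if there is no thimble, and the normalisation of the nodal curve otherwise. Write $\gamma\ge2$ for its genus. Consider the following data:

- the triple cover $\widetilde C\to\mathbb P^1$, which we may assume simply branched;
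- the ends and the blown-up points;
- if there is a thimble, the two preimages of the node, with a tangent direction at each.

A Gorenstein triple cover embeds canonically in a $\mathbb P^1$-bundle, compatibly with families [CE]. The linear system of the nodal curve is free, so its smoothing can be chosen continuously, with $\varepsilon>0$ in coordinates adapted to the tangent directions. Thus paths of data give deformations of marked pairs. The space of data is connected, by Clebsch's theorem and because the covers have monodromy $\mathfrak S_3$. It therefore suffices to realise every permitted automorphism of $M$ by a loop of data.

Call the ends and the preimages of the node *special points*. Each fibre contains at most two. We first realise every mapping class of $\widetilde C$ fixing these points.

Every mapping class of a closed surface is the lift of a braid under a given simple triple cover of the sphere [Hi; BE]. So it is enough to realise all pushes of one special point $q$. Let $q'$ be another point of its fibre, special if possible.

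By Clebsch's normal form, there is a disc in $\mathbb P^1$ whose preimage has two components. One is a disc containing $q'$. The other is a surface $P\ni q$ of genus $\gamma$, whose complement in $\widetilde C$ is two discs. Since the space of data is connected and the point-pushing subgroup is normal, we may assume that all the other special points lie in $P$.

Now move $q$ around a loop in $P$. The point $q'$ stays in its disc, which contains no other special point, so the monodromy is the push of $q$ alone. These loops generate the fundamental group of the complement of the other special points in $\widetilde C$, as required. Rotating the tangent directions supplies the boundary twists at the node.

Finally, two bundle automorphisms over the same diffeomorphism differ by a map $C\to S^1$, equal to $1$ near the boundary of the thimble if there is one. Its homotopy class is dual to a sum of loops avoiding that boundary. Moving the spare blow-up around these loops realises it. ∎

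**4.3. Corollary.** *The manifold $Z(g,N)$ is well defined. Every sum of two trigonal pairs of genus $g$ is diffeomorphic to $H_g$.*

*Proof.* By transfers, assume that $R$ has exactly one blow-up. It is then a blow-up of an even Hirzebruch surface, so it deforms to a blow-up of $\mathbb P^1\times\mathbb P^1$ with a curve of bidegree $(2,g+1)$. Hence $R$ and its $N$ fibres are unique up to deformation. Lemma 4.2 removes the dependence on $S$ and on the gluing.

The lemma also shows that all sums of two trigonal pairs are diffeomorphic. Let $c=0$ be a smooth trigonal curve in $\mathbb F_0$ or $\mathbb F_1$, and let $h$ be a general section of $\mathcal O(2C)$. After a small resolution, $w^2=c^2+th$ is a semistable degeneration of $H_g$ to two trigonal pairs. ∎

## 5 Leaves and forks

**5.1. Definition.** Let $f$ be a fibre transverse to $C$, and let $q\in f\cap C$. We use two ways of blowing up at $q$.

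- For a *leg of weight* $p\ge1$, blow up $q$, and then blow up $p-1$ times where $f$ meets the newest exceptional curve. This lowers $f^2$ by $p$. It creates a chain $[2^{p-1}]$, disjoint from $f$, whose first curve meets $C$.
- For a *tail of weight* $p\ge2$, blow up $q$, and then blow up $p-2$ times where $C$ meets the newest exceptional curve. This lowers $f^2$ by one and attaches $[2^{p-2}]$ to $f$.

An *A-chain of weight* $p$ is a chain $[2^{p-1}]$ with a single end, which lies on its first curve.

Now suppose $C\cdot f=3$. A *leaf* is a fibre with one simple blow-up and one tail; the fibre and the $(-2)$-curves of the tail form an A-chain. A *fork* is a fibre with two legs, of weights $p_1\ge2$ and $p_2\ge1$; it provides a $(-p_1-p_2)$-curve and one or two A-chains.

Let $V$ be obtained from a trigonal Hirzebruch pair by making leaves, forks and spare blow-ups. A *standard configuration of size $N$* in $V\#R$, with $R$ conic, joins up all these chains in $N$ pairs. Each pair consists of a $(-p)$-curve and an A-chain of weight $p$, joined by a fibre of $R$ to form $\Lambda_p$.

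If $I$ legs have weight at least two, there are $2N-I$ leaves and forks. Comparing weights gives $\sum_{\rm leaves}(p-2)=I$. So the configuration uses $4N-I$ of the $7g+10$ blow-ups on $C$. When $N\le g-2$, we always have spare ones.

**5.2. Lemma (cutting).** *Suppose that a sphere in a chain contains a fibre $f\subset V$, joined at its end $q$ through a fibre of $R$ to a $(-p)$-curve $Y\subset V$, with $p\geq2$. Suppose $Y$ has one end and meets no other curve of the chains. Use a spare blow-up to put a leg of weight $p$ on $f$ at $q$, and join $Y$ to the A-chain of that leg instead. This adds a chain $\Lambda_p$ and does not change the total rational blowdown.*

*Proof.* Move the spare blow-up to $q$. Its exceptional curve, the fibre of $R$ and $Y$ form a sphere $B$ of square $-(p+1)$, which splits off from the given sphere. Apply Lemma 2.2. ∎

**5.3. Lemma (exchange).** *Let $C\cdot f\in\{2,3\}$. Suppose that two transverse fibres $f,f'\subset V$ are joined at ends $q,q'$ by a fibre of $R$, and that no other end lies over $f'$. We can move $f'$ next to $f$, with $q,q'$ on the same sheet of $C$. We can then interchange the blow-ups which $f$ and $f'$ carry on any one other sheet, without changing the sum or its chains up to diffeomorphism.*

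*If $C\cdot f=3$, we may prescribe which of the other two points of $f'$ arrives on which sheet. A section crossing both fibres, and any blow-ups at these crossings, are unaffected by the interchange.*

*Proof.* Choose a general path from the fibre of $R$ to a branch point of $C\to\mathbb P^1$. Its preimage is an arc in $C$ from $q$ to $q'$, avoiding the other ends. Shrink this arc in $R$ by moving the fibre along the path. Shrink it in $V$ by moving $f'$ so that $q'$ follows the arc.

If $C\cdot f=3$, we may let $q'$ make a detour around a point at which the other two sheets are ramified. This exchanges those sheets and does not change the isotopy class of the arc.

We can now take the gluing to be standard over a disc $U\subset C$ with coordinate $y$, where $q,q'$ are $y=\pm1$. Let $u,v$ be normal coordinates to $C$ in $V$ and $R$. The fibre of $R$ is $v=y^2-1$, and the sum is locally $uv=\varepsilon$. So the joined surface is $y^2=1+\varepsilon/u$, cut off to $y^2=1$ away from $u=0$.

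Let $P$ be a fibre of $V$ with small discs removed around its points on $C$ and on the section, if there is one. Choose the disc at $q$ so small that $P$ contains $u=-\varepsilon$. Inside $P\times U$ our surface is $y^2=h(z)$, where $h$ has one simple zero and equals $1$ outside a collar of the hole at $q$.

Push this zero once around the hole of the chosen sheet. This is an isotopy of the surface. The quotient of the new function by $h$ has no zeros, and its class in $H^1(P,\partial P)$ is dual to that boundary circle. So, up to a further isotopy, $h$ has changed only by one full turn across a collar of that hole. This puts a half twist in the two branches $y=\pm\sqrt h$.

Undo the half twist by rotating the part of $V$ beyond the collar, dragging the gluing along. This interchanges the blow-ups on that sheet. ∎

**5.4. Proposition.** *The rational blowdown of a standard configuration of size $N\le g-2$ is diffeomorphic to $Z(g,N)$.*

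*Proof.* We use induction on the sum of the weights of the $N$ chains. If all weights are $2$, there are no forks and we have Definition 3.2.

Otherwise take a chain of maximal weight $p\ge3$. Its $(-p)$-curve is a fork $f$, with $p=p_1+p_2$ and $p_1\ge2$. Its A-chain is a leaf $f'$, since a leg of weight $p$ would belong to a heavier fork.

By Lemma 5.3, exchange the leg of weight $p_2$ with the tail of $f'$. Then $f'$ is a fork, or a leaf of weight $2$, and has square $-(p_2+1)$. Cut it off by Lemma 5.2. Now $f$ has legs of weights $p_1$ and $p_2+1$. Together with its tail it forms a chain $\Lambda_p\subset V$ disjoint from $C$.

Contract this chain and smooth it by 2.3, keeping $C$ and all the other chains. The ruling persists. There were $p-1$ blow-ups away from $C$ over $f$, and the smoothing raises $L^2$ by $p-1$. Those in the other forks persist. By 2.5, the fibres near $f$ now contain only blow-ups on $C$, and they are still transverse to $C$.

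Consider the A-chains of the two former legs. The first curve of each has $L$-degree one, so it is the proper transform of a fibre through two blown-up points. The remaining curves are the successive exceptional curves over one of these points. After moving away any superfluous blow-ups, both chains are therefore leaves.

We have obtained a standard configuration of size $N$ with the same blowdown, in which the weight $p$ is replaced by $p_2+1<p$. ∎

## 6 Horikawa surfaces

**6.1.** Put $n=g+1$. In $\mathbb P^1\times\mathbb P^1$, let $C_0=\sigma+\sigma'+f_1+\dots+f_n$ consist of two disjoint sections and $n$ fibres. Let $C$ be a small smoothing which has contact of order $n-4$ with $\sigma$ at one point and is otherwise transverse to $C_0$.

Blow up until $C$ is disjoint from $\sigma$ and from $f_2,\dots,f_{n-2}$. This gives a conic pair $R$ with $\sigma^2=-n$, in which those fibres become $(-2)$-curves $F_2,\dots,F_{n-2}$. Form a sum with a trigonal pair $S$. Then $S$ has $4g+13$ blow-ups, so it will have spare ones throughout.

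If $n>4$, join the last exceptional curve over the point of contact to an exceptional curve of $S$. The curves over that point then form a chain $\Theta=[2^{n-4}]$, and $(\sigma,\Theta)$ is a copy of $\Lambda_{n-2}$. If $n=4$, then $\Theta$ is empty.

**6.2. Lemma** (compare [FPS, §3]). *Blowing down $(\sigma,\Theta)$ gives $H_g$.*

*Proof.* After at most one transfer, the chain lies in $R$ and misses $C$. A general fibre meets one end of it. A $(-1)$-curve with one point on $C$ meets the other end. Smooth the chain by 2.3. By (2.1), these two curves merge into a rational curve $B$ with $B^2=0$ and $C\cdot B=3$. The new pair has $L^2=g-2$, so it is trigonal by 2.5. Apply Corollary 4.3. ∎

**6.3. Detaching a fibre.** We need one more move, which can be made in either summand. In the setting of 2.6, let a fibre $f$ be a component of the nodal curve, with all its base points blown up. Let $\tau$ be a thimble at one of its nodes, lying in the other branch.

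Keep $C$ and $\tau$ fixed, and move $f$ to a nearby fibre, with its blown-up points following $f\cap C$. If $\varepsilon$ is small, one of these points passes through each adjacent vanishing annulus. The fibre crosses $\tau$ once throughout, and finally does so directly above one of its blown-up points.

Shrink $\tau$ until this crossing lies outside it, in the adjoining section of $M$. The blow-up beneath the crossing then lies inside the tubular neighbourhood of $C$, so it has been transferred. Our sphere has become a transverse fibre joined to an exceptional curve of the other summand. It crosses the section of $M$ at that end.

**6.4. Proposition.** *There is a diffeomorphism from $S\#R$ to a sum of the same kind which takes $(\sigma,\Theta)$ to the following chain. Its first sphere consists of $g-1$ fibres of $S$, joined in a row by $g-2$ fibres of $R$. The last fibre of $S$ is a leaf of weight $g-1$, whose tail is $\Theta$. Every other unused point of these fibres on $C$ is blown up once.*

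*Proof.* Apply Dehn twists to replace $\sigma$ by $\sigma\#F_2\#\cdots\#F_{n-2}$. From now on we describe the first sphere of the chain as a tree of spheres whose crossings are to be smoothed.

By 2.6, $\sigma$ is a section of $M$ over a planar surface, capped by thimbles $\delta_1,\dots,\delta_n$ in $R$. By Lemma 4.2, we may assume that $S$ has a thimble with the same boundary as $\delta_n$. Switch them. This gives the case $i=n-1$ of the following situation.

- There is a sphere $\Sigma_i$, which is a section of $M$ over a planar surface $P_i$, capped by $\delta_1,\dots,\delta_i$ and by one thimble $\tau$ in $S$. Away from $\tau$ it agrees with $\sigma$.
- The curves $F_2,\dots,F_{i-1}$ are attached to $\Sigma_i$ in their original positions.
- There is a string $F_i,D_{i+1},F_{i+1},\dots,F_{n-2},D_{n-1}$, followed by $\Theta$. Each $D_k$ is a $(-2)$-fibre of $S$ joined to an exceptional curve of $R$. Each $F_k$ in the string is a $(-1)$-fibre of $R$ joined to an exceptional curve of $S$. The exceptional curve in each sphere crosses the fibre in the preceding one.
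- The first sphere of the string, or of $\Theta$ when $i=n-1$, contains an exceptional curve $E$ of $S$, and crosses $\Sigma_i$ at the end of $E$. No other end lies in $P_i$.

For $n=4$ and $i=3$ there is no curve $E$, and the conditions on it are omitted. At every stage the curves and the thimble in $S$ form a marking. We lower $i$ in two steps.

*Step 1: splitting off $D_i$, for $i\ge2$.* Choose a pair of pants $P\subset P_i$ which contains the end of $E$ and is bounded by $\partial\tau$, $\partial\delta_i$ and a third curve. Its complement in $C$ is connected.

Construct a second trigonal pair $S'$ by smoothing $C'+f$, where $C'$ is a smooth trigonal curve of genus $g-2$ and $f$ is a transverse fibre. Blow up the three base points on $f$, to obtain a $(-3)$-curve $D_i$. Any two of the three nodes can be smoothed first, so each node gives a thimble of the kind allowed in 4.1.

Make further blow-ups, and mark $S'$ with the same type as $S$. Take $\tau$ to be the thimble in $f$ at the first node. Take $E$ to lie over one of the two points of $f$ which do not pass through the third vanishing annulus in 6.3. Let $\tau'$ be the thimble in $C'$ at the third node.

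By 2.6, $D_i\#\tau'$ is a section of $M'$ over a pair of pants, capped by two thimbles. This pair of pants also has connected complement, and $M$ and $M'$ have the same Euler number. So there is a bundle isomorphism $M\to M'$ which matches all ends and carries the section $\Sigma_i|_P$ to this section. By Lemma 4.2, we may use it to replace $S$ by $S'$.

Switch $\delta_i$ with the thimble at the second node. Then $\Sigma_i$ becomes $\Sigma_{i-1}\#D_i$, where $\Sigma_{i-1}$ is capped by $\tau'$, and $E$ now crosses $D_i$. Detach $D_i$ as in 6.3. It becomes a $(-2)$-fibre joined to an exceptional curve $E^*$ of $R$, and crosses $\Sigma_{i-1}$ at that end.

*Step 2: detaching $F_{i-1}$, for $i\ge3$.* Two exceptional curves of $R$ meet $F_{i-1}$. Let $E'$ be the one whose point moves towards $\sigma'$ in 6.3.

The sphere $\Sigma_{i-1}\#F_{i-1}$ is a section of $M$ over a connected surface containing the points of both $E^*$ and $E'$. A half twist along an arc between these points extends over $R$ and exchanges the two exceptional curves. It is supported over a disc, so we can choose it to preserve the section. After applying it, $D_i$ is joined to $E'$, and crosses $F_{i-1}$ in place of $\Sigma_{i-1}$.

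Now detach $F_{i-1}$. This gives the situation above for $i-1$.

We stop after Step 1 for $i=2$. The first sphere of our chain is then
$$\Sigma_1\#D_2\#F_2\#D_3\#\cdots\#F_{n-2}\#D_{n-1}.$$
Its square is $-n$, which forces $\Sigma_1^2=-2$. Remove $\Sigma_1$ by a Dehn twist.

Each remaining crossing is between a fibre and an exceptional curve, and is smoothed by moving that blow-up off the fibre. Finally, transfer to $S$ the exceptional curve of $R$ in $D_2$ and the blow-ups in $\Theta$. The result is the stated chain. ∎

**6.5. Proof of Theorem 3.3.** Number the fibres of $S$ in Proposition 6.4 from $1$ to $g-1$. The first has square $-2$. Apply Lemma 5.2 at fibres $2,3,\dots,g-2$ in turn. The $k$th fibre acquires a leg of weight $k$ and becomes a fork of square $-(k+1)$.

We obtain a standard configuration of size $g-2$. Its blowdown is $H_g$ by Lemma 6.2, and is $Z(g,g-2)$ by Proposition 5.4. ∎

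## 7 Geometry of the minimal resolution

**7.1.** Let $W$ be as in Theorem 3.4. Let $X$ be its minimal resolution and $J$ the minimal elliptic surface. Put $n=g+1$, so that the distinguished section $\Gamma\subset J$ has square $-n$.

Call the curves contracted in $W$ *marked*, and call the chain containing $\Gamma$ the *main chain*. In any fibre, $\Theta_0$ denotes the component meeting $\Gamma$. The possible configurations are classified in [MNU] and [AEHK]; see also [K] for those of 7.6. We derive directly the properties we need.

Write $K_X+\Delta$ for the pullback of $K_W$, and put $\alpha=1$ on unmarked curves. This divisor is nef, as is its image on every surface between $X$ and $J$. So a point is blown up only if $\Delta$ has multiplicity at least one there. Such a point is a singular point of the union of the marked curves.

Given a string of curves $D_i$ of squares $-b_i$, choose lattice vectors with $v_{i-1}+v_{i+1}=b_iv_i$. If $D_i$ meets no marked curve outside the string, then
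$$0\le(K+\Delta)\cdot D_i=b_i\alpha_i-\alpha_{i-1}-\alpha_{i+1}. \tag{7.1}$$
So the piecewise linear function $\varphi$ with $\varphi(v_i)=\alpha_i$ is concave.

**7.2. Lemma.** *Suppose $\varphi$ is concave on the cone spanned by $(0,1)$ and $(k,1)$. Let $u,u'$ be unmarked rays in this cone which bound a Wahl chain of index $p$, possibly empty. Then both have height $p$, and they differ by $(\pm p,0)$.*

*Proof.* The form $\ell$ of 2.1(c) satisfies $\ell\ge p\varphi>0$ on the cone. It is integral, so $\ell(x,y)\ge y$ there. The heights of $u,u'$ therefore lie in $[1,p]$. They are congruent modulo $p$, hence equal. Thus $w=(\pm1,0)$ and $\ell=y$. ∎

Taking $k=1$, we see that there is exactly one unmarked curve over each blown-up node. It is the unique $(-1)$-curve there. If it is adjacent to an exceptional curve of square $-b$, then the next $b-2$ curves on its other side are $(-2)$-curves.

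**7.3. Lemma.** *Every complete fibre has type $I_k$, $II$, $III$ or $IV$. No other fibre is blown up. At most one other fibre contains marked curves, and these form an end $2^s$ of the main chain.*

*Proof.* In a fibre which is incomplete or non-reduced, the marked components and $\Gamma$ form a forest with normal crossings. Suppose a node is blown up. Then some Wahl chain other than the main chain is adjacent to exactly one blown-up node.

The image of this chain in $J$ is a chain of $(-2)$-curves. By 2.1(b), the node lies on an end curve of the image. Give these curves the rays $(1,1),\dots,(k-1,1)$, give the curve across the node the ray $(k,1)$, and add an unmarked ray $(0,1)$. Lemma 7.2 gives $p=1$, a contradiction.

So all marked curves in the fibre have square $-2$ and belong to the main chain. A non-reduced fibre is not a chain, so it cannot be complete. The last claim follows from 2.1(b). ∎

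**7.4. Complete fibres of type $I_k$.** Cut the cycle open at $\Theta_0$, and give its components the rays $(0,1),\dots,(k,1)$. Some node is blown up, since marked curves form chains. By Lemma 7.2, all unmarked rays have the same height $j\ge2$, and consecutive ones differ by $(j,0)$. Call $j$ the *index* of the fibre.

Let $G$ be the marked arc of the cycle through $\Theta_0$, with squares taken before any blow-up at $\Gamma\cap\Theta_0$. It resolves a cone whose generators have height $j$ and differ by some $(dj,0)$. So $G$ is a T-chain.

If $\Theta_0$ were interior to $G$, its Wahl chain would be $G$ with one entry raised, contrary to 2.1(a). So, after possibly reversing the cycle, the unmarked ray next to $\Theta_0$ is $(-1,j)$. Reading from $\Theta_0$,
$$G=\Lambda_j\quad(d=1),\qquad G=[j+1,2^{d-2},3,2^{j-2}]\quad(d\ge2).$$
The other $k-d$ chains in the cycle are copies of $\Lambda_j$, each placed as in Lemma 2.2. We call them *extra chains*. By 2.1(a), $K+\Delta$ is nonnegative on such a cycle for any number of extra chains.

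**7.5. Deforming $J$.** Write $J$ as $y^2=x^3+Ax+B$. If it is not isotrivial, the partial derivatives of $(A,B)$ give an injection
$$\mathcal O(1)^2\to\mathcal O(4n)\oplus\mathcal O(6n).$$
Its cokernel is a torsion sheaf whose stalks are the first-order deformations of the germs of the fibration. Since $H^1(\mathcal O(1))=0$, the family of Weierstrass equations is versal for any finite set of germs. So we can deform the fibres independently.

If $J$ is isotrivial, all its singular fibres are additive. Add to $A$ and $B$ small general polynomials which vanish to order $3$ at the complete fibres and to order $6$ at the marked incomplete fibre. This is possible because $3N+6<4n$. It preserves the types of these fibres and makes $J$ non-isotrivial.

**7.6. Lemma.** *We can replace $W$ by a small surface with the same $g$ and $N$, all of whose complete fibres have type $I_k$. The new surface has the same rational blowdown, unless it has a fibre of index $5$.*

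*Proof.* The normal crossing model of a fibre $II$, $III$ or $IV$ has a central $(-1)$-curve $E$. It meets three curves $\Theta_0,B_1,B_2$, whose squares are the negatives of $(6,3,2)$, $(4,4,2)$ or $(3,3,3)$ respectively. Put $b=-B_1^2$. If $E$ appears in $X$, then $B_1$ is marked, by completeness or, in type $II$, by 7.1.

By 7.5, deform the fibre to $I_1$, $I_2$ or $I_3$, with a node on $\Theta_0$ tending to the singular point. Blow up that node $j-1$ times along a branch of $\Theta_0$.

If $E$ does not appear in $X$, we have type $II$ blown up once or twice, or type $III$ blown up once. All the marked curves deform in this family. If $E$ appears but is unmarked, then $B_1$ is a whole Wahl chain, so we have type $III$. The marked curves then deform to those of $I_2$ with both nodes blown up.

Suppose now that $E$ is marked. We first make a computation. Consider a Wahl chain of index $p$ which begins at $B_i$ and ends over a blown-up node. Choose coordinates with $u=(0,1)$ and $B_i=(1,0)$, so that $u'=(p^2,1-pa)$ with $a=\ell(B_i)$. Suppose the curve across the node has ray $(m,-1)$.

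By concavity, $t=ma-p$ is at least $1$. Since $u'$ precedes $(m,-1)$, we have $pt<m\le p+t$. Hence $t=a=1$ and $p=m-1$, so the chain is $\Lambda_{m-1}$. In particular $m\geq3$, and $B_2\cap E$ is not blown up when $B_2^2=-2$. In type $IV$, label the curves so that $B_1\cap E$ is blown up if $B_2\cap E$ is.

*Case 1: $B_1\cap E$ is blown up.* Here $m=b$, and $B_1$ begins a chain $\Lambda_{b-1}$ placed as in Lemma 2.2, with $Y=E$. Nefness gives $\alpha(E)\le1/(b-1)$. Blowing down this chain replaces $E$ by $E\#B_1$.

The chain $\Theta_0,E+B_1,B_2$ is the limit of the chain $G=[6,2,2]$, $[4,3,2]$ or $[3,2,3]$ in the family above, with $j=4,3,2$ respectively. All remaining blow-ups are over nodes of this chain or over $\Gamma\cap\Theta_0$. Making them in the deformed surface gives the same rational blowdown.

The only new unmarked curve joins $\Theta_0$ to $B_2$. By (7.1), applied before the remaining blow-ups,
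$$\alpha(\Theta_0)+\alpha(B_2)\le(b-1)\alpha(E)\le1.$$
So $K+\Delta$ is nonnegative on it. As $K+\Delta$ is effective and supported on fibres and $\Gamma$, it is still nef.

*Case 2: neither $B_i\cap E$ is blown up.* Then $\Theta_0\cap E$ is blown up, since $E$ is marked. If $B_2$ is unmarked, the computation applies with $m=b-1\le3$. It gives the chain $[4]$, which cannot contain both $B_1$ and $E$.

So $B_1,E,B_2$ is a Wahl chain, necessarily $[3,5,2]$. Then $\Theta_0$ and the exceptional curves next to it form $\Lambda_5$, before any blow-up on $\Gamma$. Replace the fibre by $I_1$ with $G=\Lambda_5$, discarding $[3,5,2]$. This removes three marked curves and three blow-ups, so it preserves $K^2$. It preserves nefness by 7.4. The new fibre has index $5$. ∎

We make this replacement from now on. Index $5$ is excluded in 8.5.

**7.7. Lemma.**

1. *At most one complete fibre has index $j\ge3$. If there is one, then one end of the main chain lies in it. The other end is $\Gamma$ or lies in a complete fibre of index $2$.*
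2. *The number $s$ in Lemma 7.3 is not $7$ or $8$.*
3. *$s+\sum d\le4g-9$, where the sum is over the complete fibres.*

*Proof.* Suppose the main chain has no curve in a given complete fibre. The chain through $\Theta_0$ is then $G$ reversed, with its last entry raised by one, followed by some twos. By 2.1(a) there is at least one such two, so $j=2$ by 2.1(b). Since $[3,2^{d-2},4,2^c]$ is never a Wahl chain, $d=1$ and the chain is $[5,2]$.

So if $j\ge3$, the main chain has an end in this fibre. We claim that this end is a $(-2)$-curve. This is clear if the main chain contains $G$. Otherwise the chain containing $G$ has a $2$ at its far end. By 2.1, its near end is an exceptional curve over $\Gamma\cap\Theta_0$ of square at most $-3$. The claim follows from the observation after Lemma 7.2. Part 1 now follows from 2.1(b).

Let $e\le N$ be the number of complete fibres in which $\Gamma\cap\Theta_0$ is blown up. The number $K_W^2$ is the number of marked curves minus the number of blow-ups, which is $1+s+\sum d-N-e$. Hence
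$$s+\sum d=g-3+2N+e. \tag{7.2}$$
This proves part 3.

Suppose $s\ge3$. The other end of the main chain then has entry at least $5$. If it lies in a complete fibre, that fibre has index $2$, and this end is an exceptional curve over $\Gamma\cap\Theta_0$. The chain containing $G$ then begins with at least three twos, so its last entry is at least $5$. This forces $d=1$.

Thus $e=N$ and every $d$ equals $1$. By (7.2), $s=g-3+2N$. Under the hypotheses of Theorem 3.4, this is neither $7$ nor $8$. ∎

**7.8. Proposition.** *Without changing $W^\flat$ or the indices, we may assume that $X=X_1\#R$, where $R$ is conic and $X_1$ is ruled with $C\cdot f=2$. Each complete fibre has exactly one extra chain. It consists of a $(-j)$-curve and an A-chain of weight $j$ in $X_1$, joined by a fibre of $R$. All other marked curves lie in $X_1\setminus C$.*

*Proof.* By Lemma 2.2, blowing down an extra chain has the effect of smoothing one node of $I_k$. By 7.5, this can be done by deforming $J$. So we can remove all the extra chains.

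Next deform the marked incomplete fibre generically, keeping its $s$ marked curves. Its root system becomes the set of roots in the rational span of $A_s$. This is $A_s$ itself, since $A_s$ has a proper root overlattice only for $s=7,8$. So the fibre becomes $I_{s+1}$.

We now have fibres $I_{k_i}$ over points $t_i$, with $\sum k_i\le4g-8$, and a direction around each cycle. We claim that such elliptic surfaces form an irreducible family. Choose jets $\xi_i$ at the points $t_i$, and square roots of $\xi_i(t_i)\ne0$ to record the directions. The conditions on $A$ and $B$ are
$$3\xi_i^2+A\equiv0\pmod{(t-t_i)^{\lceil k_i/2\rceil}},\qquad \xi_i^3+A\xi_i+B\equiv0\pmod{(t-t_i)^{k_i}},$$
together with open conditions. These equations are affine linear in $(A,B)$. They are independent because $\deg A=4n$ and $\deg B=6n$. This proves the claim. Hence $W^\flat$ depends only on the pattern of blow-ups and marked curves.

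We may therefore use any surface with this pattern, and put back one extra chain in each complete fibre. The new $k_i$ have sum at most $5g-10<6n$. Take
$$y^2=x^3+b_2x^2+\varepsilon^2b_6,$$
where $b_2$ is general of degree $2n$, and $b_6$ has degree $6n$, with zeros of orders $k_i$ and otherwise simple zeros.

Blow up $x=y=\varepsilon=0$ and resolve the Du Val points. The central fibre becomes the union of two conic pairs along the genus $g$ curve $y^2=b_2$. The first is a Hirzebruch surface containing $\Gamma$. The second has the fibre $[1,2^{k_i-1},1]$ over $t_i$.

Transfer all blow-ups to the first summand. We can do this from either end of each chain, so we can choose which component of $I_{k_i}$ passes through the second summand $R$. In a complete fibre, choose the component in the extra chain. In the incomplete fibre, choose the unmarked component. All the blow-ups of $X\to J$ then take place in the first summand, and they give $X_1$. ∎

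## 8 Classification

**8.1.** Contract the Wahl chains lying in $X_1\setminus C$ and smooth them by 2.3, keeping $C$ and the halves of the extra chains. This is possible because $(C+\Gamma)\cdot f=3$, whether or not $W$ is smoothable.

Let $(V,C)$ be a very general fibre. It is rational, since $q$ and the plurigenera vanish on the central fibre. The manifold $W^\flat$ is the blowdown of the $N$ extra chains in $V\#R$.

By Lemma 7.7, there are two possibilities for the $2N$ marked chains in $V$.

- They are all single $(-2)$-curves. In this case put $j=2$.
- There is a $(-j)$-curve $O$ and an A-chain $a_1,\dots,a_{j-1}$, with $j\ge3$, and the rest are single $(-2)$-curves.

Since $K_W^2=g-2+N$, we have $L^2=g-j$.

Give the marked curves their coefficients from the extra chains, and put $H=L+\Delta$. The corresponding divisor on $X_1$, which also includes the Wahl chains, is effective and supported on fibres and $\Gamma$, by 2.5. It has degree zero on marked curves. It agrees with $K_X+\Delta$ on fibre components disjoint from $C$, and is nonnegative on the other components. So it is nef, and hence so is $H$. Moreover $H^2=g-2+N>0$.

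If $j\ge3$, we keep one more curve. Starting from the unmarked curve next to $O$, follow the Wahl chains and the unmarked curves between them, through the main chain. If the main chain ends at $\Gamma$, finish with a general fibre. Otherwise continue to the $(-2)$-curve at the far end of the second complete fibre. By (2.1), this string becomes a smooth rational curve $B\subset V$ such that either

- (i) $B^2=0$ and $C\cdot B=2$; or
- (ii) $N\geq2$, and $B$ is a $(-1)$-curve disjoint from $C$ which joins $O$ to a single marked $(-2)$-curve.

**8.2. Proposition.** *Let $(V,C)$ be any pair with marked chains as in 8.1, with $H$ nef and $L^2=g-j$. There is a contraction $V\to V_0$ of disjoint $(-1)$-curves, called links, which miss $C$ and join $O$ to the first curves of distinct A-chains. Writing $L_0=K_{V_0}+C$, one of the following holds.*

- *(T) $L_0$ is nef and $L_0^2=g-2$. There are $j-2$ links, and $L_0\cdot O=1$ if $j\ge3$.*
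- *(C) $j\ge3$, the pair $V_0$ is conic, and $O$ is a section. All $2N-1$ A-chains are linked, and $j=g+2N-1$.*

*Proof.* Since $L$ is effective and $L\cdot C>0$, a curve of negative $L$-degree is a $(-1)$-curve disjoint from $C$. Contract such curves until $L_0$ is nef. If there are $k$ contractions, then $L_0^2=g-j+k$.

Next contract $L_0$-trivial $(-1)$-curves for as long as possible, to reach a surface $V_1$. Each of them meets $C$ once. If $L_0^2\le g-2$, then
$$(K+L_0)\cdot L_0=2L_0^2-2g+2<0.$$
So $V_1$ has an extremal ray on which $K+L_0$ is negative, and it is not spanned by a $(-1)$-curve. Hence $V_1$ is a conic or trigonal Hirzebruch pair, or is $\mathbb P^2$ with a quartic or quintic. In all cases, either $V_0$ is conic or $L_0^2\ge g-2$.

We record three facts.

- If $V_0$ is conic, then $H\cdot f>0$, so some marked curve is horizontal. Its $L$-degree is at least $g-1\ge2$, so it is $O$.
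- If $L_0$ is big, two $L_0$-trivial curves which meet $C$ are disjoint. Indeed, they are $(-1)$-curves spanning a negative definite lattice, by the Hodge index theorem.
- For a curve that is not contracted, the sum of its multiplicities at the $k$ blown-up points is its $L$-degree minus its $L_0$-degree. This sum is at most $j-1$ for $O$, at most $1$ for the first curve of an A-chain, and $0$ for $a_2,\dots,a_{j-1}$.

No marked curve is contracted in $V_0$. Otherwise, by the third fact, all of $a_2,\dots,a_{j-1}$ are contracted, and they are the successive exceptional curves over a point of $a_1$. One further point on $a_{j-1}$ is blown up. As $H$ is nef, another marked curve passes through that point, and so through all $j-1$ of these points. This curve must be $O$. Then $O$ and $a_1$ are $L_0$-trivial and meet in $V_0$, contrary to the first two facts.

At each blown-up point, $\Delta$ has multiplicity at least one. We claim that $O$ passes through it. If not, two first curves do, and both are $L_0$-trivial. So $V_0$ is conic and they form a fibre. The horizontal curve $O$ meets this fibre, but is disjoint from both curves in $V$. It must therefore pass through their only blown-up point, which proves the claim.

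If $j=2$, we get $k=0$ and (T). Otherwise $k\le j-1-L_0\cdot O$.

Suppose $L_0$ is big. Then $k\ge j-2\geq1$. If $L_0\cdot O=0$, the image of $O$ is smooth, so a first curve also passes through each blown-up point. This contradicts the second fact. Hence $L_0\cdot O=1$ and $k=j-2$. Each point is simple on $O$ and lies on exactly one first curve. This is (T).

Suppose $V_0$ is conic. Then $k=j-g$ and $L_0\cdot O\ge g-1$. So $O$ is a section, and each point is simple on it. Each first curve is vertical, so it passes through exactly one of the points. A section avoids the nodes of fibres, so each point lies on exactly one first curve. Thus $k=2N-1$, and we have (C). ∎

**8.3. Case (T).** Call a marked curve of $L_0$-degree one a *line*. The lines are $O$ and the unlinked first curves. If $j\ge3$, we are in alternative (ii) of 8.1, because in (i) the nef curve $B$ has $L\cdot B=0$.

We first arrange that all lines are fibres of a trigonal ruling. If $g=3$, then $N=1$ and $j=2$. Here $V_1=\mathbb P^2$, and the two lines meet at a blown-up point of $C$. Project from that point.

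If $g\ge6$, then $V_1$ is a Hirzebruch surface: the plane quintic occurs only for $g=6$, where $N=4$, and it has no curves of $L_0$-degree one. A horizontal curve of $L_0$-degree $c\le1$ has negative square, so it is the negative section $\sigma$, and
$$C\cdot\sigma=4-g+3c.$$
So $c=0$ is impossible, and $\sigma$ can be a line only if $g=6$. In that case $C\cdot\sigma=1$, so $\sigma$ contains no blown-up point of $C$. It could then carry no link, and it would meet the other lines. Hence all lines are fibres, and all other marked curves are exceptional over $V_1$.

Each line passes through exactly two blown-up points of $C$, possibly infinitely near. A linked first curve is a $(-1)$-curve on $V_0$ lying over one of these points on $O$. So $j\le4$.

The linked chains are single curves. For $j=3$, this holds because the link is $B$. For $j=4$, the two points on $O$ are distinct and each is blown up only once. Moving $O$ to a transverse fibre if necessary, we see that it is a fork.

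An unlinked A-chain likewise deforms to a leaf, by moving its fibre and its blown-up points, with one possible exception. Suppose $a_1$ is tangent to $C$, and its two points are infinitely near, with exceptional curves $E_1,E_2$. Then $a_2=E_2$. If $j=4$, the chain may continue with $a_3=E_1$ in place of the next exceptional curve.

Apart from this exception we have a standard configuration, and $W^\flat\cong Z(g,N)$ by Proposition 5.4.

In the exceptional case, let $A,A'$ be the curves linked to $O$. The fibres containing $O$ and $a_1$ give
$$O+A+A'\equiv f\equiv a_1+a_3\pmod2.$$
So $V$ has a double cover branched along these five curves. Removing the Milnor fibres, we obtain a connected double cover of the complement of the marked curves in $X_1$.

A general fibre of $X_1$ meets the marked curves only once, so the cover is trivial on it. The cover is therefore pulled back from a double cover of $\mathbb P^1$ with at least two branch points. Over each branch point, all unmarked components have even multiplicity. These points correspond to complete fibres, whose unmarked components in $X$ have the same multiplicities.

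The same cover of $\mathbb P^1$ thus gives a connected unramified double cover of the complement of the marked curves in $X$. It extends over each rational ball, since every homomorphism $\mathbb Z/p^2\to\mathbb Z/2$ factors through $\mathbb Z/p$. So $N\ge2$ and $W^\flat$ has a connected double cover.

**8.4. Case (C).** In each fibre of $V_0$, contract all components except the one meeting $O$. This presents $V$ as a blow-up of a Hirzebruch surface in which the first curves of the A-chains are fibres. The blown-up points of $C$ can be moved freely, with the links following.

So we may assume that these fibres are transverse to $C$, that $a_1$ carries a tail of weight $j$, and that the others carry one simple blow-up on $C$. This uses $g+4N-4$ of the $8g+8$ blow-ups on $C$, and the rest can be made spare.

Move a spare blow-up to the end of $O$. Then $O$ splits as $O'+h$, where the section $O'$ misses $C$ and $h$ is the exceptional curve. After an elementary transformation, $h$ is a fibre with one simple blow-up. It is joined to $a_1$ by a fibre of $R$.

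By Lemma 5.3, move the tail from $a_1$ to $h$. Now $a_1$ is a single $(-2)$-curve, and we cut it off by Lemma 5.2. Smooth the node $O'\cap h$ by 2.3.

The resulting pair contains a chain $\Lambda_j$ disjoint from $C$, beginning with a section. It also contains $2N$ single marked $(-2)$-curves, each joined to that section by a $(-1)$-curve $e_i$. We have $L=(g-1)f+\sum e_i$. Including $\Lambda_j$ in $\Delta$,
$$(L+\Delta)\cdot e_i=-1+\tfrac12+\tfrac{j-1}j\ge0.$$
So $L+\Delta$ is nef.

Contract and smooth $\Lambda_j$. We obtain a pair to which Proposition 8.2 applies with $j=2$, and the total rational blowdown has not changed. By 8.3, it is $Z(g,N)$.

**8.5. Proof of Theorem 3.4.** We found $j\le4$ in Case (T), and $j=g+2N-1$ in Case (C). Under our hypotheses the latter is $4$ or at least $7$. So there is no fibre of index $5$, and Lemma 7.6 did not change $W^\flat$. The theorem follows from 8.3 and 8.4. This also completes the proof of Theorem 1.4. ∎

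## 9 Conclusion

**9.1.** Both alternatives of Theorem 3.4 occur, and the Weierstrass equation in 7.8 realises the following examples.

Take the main chain $\Lambda_{3g-5}$, with $g-2$ complete fibres each containing $[5,2]$. All indices are $2$, so the blowdown is $H_g$ for $g\ne4,5$. For $g=3$ we may also take the single chain $[4,5,3,2,2]$. Hence the octic double plane contains smoothly embedded Milnor fibres of $\frac19(1,2)$, $\frac1{16}(1,3)$ and $\frac1{121}(1,32)$. By [ESU], none of these singularities occurs on a normal stable limit of octic double planes.

For $g\ge4$, put $r=3g-7$ and take the main chain $[4,r,5,2^{r-3},3,2,2]$. It passes through an $I_1$ fibre of index $2$ and an $I_{r-1}$ fibre of index $4$. Add $g-4$ complete fibres containing $[5,2]$, so that $K^2=2g-4$. The unmarked curves in the first two fibres have multiplicities $2$ and $4$. As in 8.3, the blowdown has a connected double cover, so it is not even homeomorphic to a Horikawa surface.

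**9.2.** The values $g=4,5$ are excluded for different reasons. For $g=4$, the surface $V_1$ can be a quadric, and the lines of 8.3 may belong to both of its rulings. For $g=5$, the main chain may end with eight components of a $II^*$ fibre, and this cannot be deformed to $I_9$ while keeping those curves. We do not know the diffeomorphism types in these cases.
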